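% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\define\Hom{\operatorname{Hom}}
\define\RHom{\operatorname{RHom}}
\define\Ext{\operatorname{Ext}}
\define\Tor{\operatorname{Tor}}
\define\depth{\operatorname{depth}}
\define\pd{\operatorname{pd}}
\define\spec{\operatorname{Spec}}
\define\ann{\operatorname{ann}}
\define\Ker{\operatorname{Ker}}
\define\dv{\operatorname{div}}
\define\ocal{{\Cal O}}

\topmatter
\title On Test Ideals and Homomorphisms of Finite Flat Dimension\endtitle
\thanks
AMS Subject Classification: Primary 13A35, 13D05; Secondary 13D22, 13D45, 14B05\newline
Key words and phrases: Flat dimension, order ideal, big Cohen-Macaulay module, test ideal, $F$-regular ring, splinter, deformation.
\endthanks

\abstract
Let $R\to S$ be a local homomorphism of finite flat dimension. We show that order ideals in a class of big modules commute with base change to $S$, and we deduce a restriction theorem for test ideals in positive and in mixed characteristic. It follows that an excellent normal $\Bbb Q$-Gorenstein ring $R$ is a splinter whenever $S$ is an excellent splinter, and likewise for strong $F$-regularity. This settles the generalized deformation problem for $F$-regularity in $\Bbb Q$-Gorenstein rings. For $F$-purity we obtain the corresponding statement under a condition on the index.
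\endabstract
\endtopmatter

\document

A property of local rings is said to deform if it passes from $R/xR$ to $R$ for every non-zero-divisor $x$. Regularity, the Gorenstein property and the Cohen-Macaulay property all deform, and they satisfy much more: they pass from $S$ to $R$ along every local homomorphism $R\to S$ of finite flat dimension ([A-F-Ha], [A-F-He]). Our purpose is to prove the stronger statement for $F$-regularity and for its analogue in mixed characteristic.

The deformation of $F$-singularities was first studied by Fedder ([Fe]). Singh showed that strong $F$-regularity and $F$-purity do not deform in general ([Si1]). Both behave well when $R$ is $\Bbb Q$-Gorenstein. For $F$-regularity this is a theorem of Aberbach, Katzman and MacCrimmon ([A-K-M]). For $F$-purity, with $R/xR$ satisfying $(G_1)$ and $(S_2)$, it is a theorem of Polstra and Simpson ([P-S]), which completed work of Hara and Watanabe ([H-W]) and of Schwede ([Sc]). Li ([L], Question 1.2) considered the following extension.

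\proclaim{Generalized Deformation Problem} Let $R$ be a local ring and let $I$ be a proper ideal of finite projective dimension. If $R/I$ has a property $\Cal P$, does $R$ have $\Cal P$?
\endproclaim

Li treats $F$-rationality and $F$-injectivity, and sets $F$-regularity and $F$-purity aside because of Singh's example. For these two properties the case to be decided is that of a $\Bbb Q$-Gorenstein ring $R$. One cannot argue one element at a time, and the canonical module of $R/I$ need not be obtained by restricting that of $R$. In particular $R/I$ need not be $\Bbb Q$-Gorenstein.

We approach the problem through order ideals. For an $R$-module $B$, not necessarily finitely generated, and $b\in B$, put
$$\ocal_B(b)=\{\lambda(b)\mid\lambda\in\Hom_R(B,R)\}.$$
Let $\omega$ be the canonical module of $R$. We call $B$ an {\it $\omega$-Cohen-Macaulay module\/} if there is a map $\omega\otimes_RB\to B'$ which is bijective at every prime where $R$ is Gorenstein, with $H^i_m(B')=0$ for $i<\dim R$. In section 1 we prove the following.

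\proclaim{Theorem 1.5} Let $\varphi:R\to S$ be a local homomorphism of complete local rings, of finite flat dimension. Assume that $R$ satisfies $(S_2)$ and that $S$ satisfies $(G_1)$ and $(S_2)$. If $B$ is an $\omega$-Cohen-Macaulay $R$-module and $b\in B$, then the order ideal of $b\otimes1$ in the $S$-module $B\otimes_RS$ is $\ocal_B(b)S$.
\endproclaim

Neither ring is assumed to be Cohen-Macaulay. The underlying lifting property, for finitely generated maximal Cohen-Macaulay modules over a Cohen-Macaulay ring, belongs to the theory of Auslander and Buchweitz ([A-B]).

Test ideals are order ideals in modules over the absolute integral closure ([B-S-T], [M-S], [P-R]). We write them as $\tau_+(R,\Delta)$ and recall the definition in 2.1. Our main theorem in section 2 reads as follows.

\proclaim{Theorem 2.2} Let $\varphi:R\to S$ be a local homomorphism of finite flat dimension between complete normal local domains of residue characteristic $p>0$. Let $\Delta$ be an effective $\Bbb Q$-divisor on $\spec R$ such that $K_R+\Delta$ is $\Bbb Q$-Cartier and $\Ker\varphi$ is not in the support of $\Delta$. Then
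$$\tau_+(S,\varphi^*\Delta)\subset\tau_+(R,\Delta)S.$$
\endproclaim

For $S=R/xR$, restriction theorems of this kind are due to Hara and Yoshida ([H-Y]) and Takagi ([T]) in characteristic $p$, and to Ma and Schwede ([M-S]) in mixed characteristic. Taking $\Delta=0$ we obtain the solution of the problem above for $F$-regularity, with no condition on the index.

\proclaim{Corollary 2.3} Let $R\to S$ be a local homomorphism of finite flat dimension between excellent local rings of residue characteristic $p>0$, with $R$ normal and $\Bbb Q$-Gorenstein.
\roster
\item"a)" If $S$ is a splinter, then $R$ is a splinter.
\item"b)" If $R$ is $F$-finite of characteristic $p$ and $S$ is weakly $F$-regular, then $R$ is strongly $F$-regular.
\endroster
\endproclaim

Theorem 2.5 gives the mixed characteristic analogue of the $F$-rational case, where no $\Bbb Q$-Gorenstein hypothesis is needed. Our last result concerns $F$-purity.

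\proclaim{Theorem 2.7} Let $R\to S$ be a local homomorphism of finite flat dimension between $F$-finite local rings of characteristic $p$. Suppose that $R$ is $\Bbb Q$-Gorenstein of index $n$ and that $S$ is $F$-pure and satisfies $(G_1)$ and $(S_2)$. Then $R$ is $F$-pure in each of the following cases:
\roster
\item"a)" $p$ does not divide $n$;
\item"b)" $R$ is Cohen-Macaulay and $n$ is a power of $p$.
\endroster
\endproclaim

Our answer for $F$-purity is therefore incomplete. For $S=R/xR$ the theorem of [P-S] allows any index, and we do not know whether this remains so for a general $S$.

Besides Theorem 1.5, the proof of Theorem 2.2 rests on the Cohen-Macaulay property of absolute integral closures, proved by Hochster and Huneke ([H-H1]) in characteristic $p$ and by Bhatt ([B]) in mixed characteristic.

All local rings are noetherian, and complexes are graded cohomologically. Condition $(G_1)$ means Gorenstein in codimension at most one. A local ring is $\Bbb Q$-Gorenstein if it has a dualizing complex, satisfies $(G_1)$ and $(S_2)$, and $\omega^{(n)}=(\omega^{\otimes n})^{**}$ is free for some $n>0$; the least such $n$ is its index. A splinter is a domain which is a direct summand of each of its module-finite extensions. Other terminology follows [Br-H].

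\head Section 1\endhead

{\bf 1.1.} Let $(R,m,k)$ be a complete local ring of dimension $d$ satisfying $(S_2)$. Let $C$ be a dualizing complex, shifted so that its first non-zero cohomology module is $H^0(C)=\omega$. There is then a natural morphism $\omega\to C$ in the derived category $D(R)$. The condition $(S_2)$ is equivalent to bijectivity of $R\to\Hom_R(\omega,\omega)$ ([Ao]); in particular $\omega$ is faithful.

Let $U$ be the set of primes $P$ for which $R_P$ is Gorenstein, that is, for which $C_P\simeq R_P$. It is open, and we denote its complement by $Z$.

For a bounded complex $X$ with finitely generated cohomology, $\depth X$ is the least $i$ with $H^i_m(X)\ne0$; it is $\infty$ if $X\simeq0$. We shall use the following standard facts.

For every $R$-module $B$, local duality gives
$$\Ext^i_R(B,C)\simeq\Hom_R(H^{d-i}_m(B),E),\tag1$$
where $E$ is the injective hull of $k$. Finite generation of $B$ is not needed because $R$ is complete. Since $\omega_P\ne0$ for every prime $P$, we also have
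$$\depth C_P=\dim R_P\ge\depth R_P.\tag2$$

If $G$ is a finite free resolution of a non-zero module $M$, then
$$\depth(X\otimes_RG)=\depth X-\pd_RM.\tag3$$
Finally,
$$\depth X_P\ge t\text{ for all }P\in Z\quad\Longrightarrow\quad H^i_Z(X)=0\text{ for }i<t.\tag4$$
For (3) and (4) see [F-I], section 2.

\proclaim{1.2 Lemma} Let $R$ be as in 1.1 and let $S=R/I$ have a finite free resolution $G$. Assume that $\depth S_P\ge2$ for all $P\in Z$. Let $X$ be a bounded complex with finitely generated cohomology such that $\depth X_P\ge\depth R_P$ for all $P\in Z$, and put $Y=X\otimes_RG$.
\roster
\item"a)" $H^i_Z(Y)=0$ for $i\le1$.
\item"b)" Let $N\to N'$ be a morphism between complexes with no cohomology in positive degrees, and suppose that it is an isomorphism at every prime of $U$. Then $\Hom_{D(R)}(N',Y)\to\Hom_{D(R)}(N,Y)$ is bijective.
\endroster
\endproclaim

\demo{Proof} Let $P\in Z$. If $P$ does not contain $I$, then $Y_P\simeq0$. Otherwise (3) gives
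$$\depth Y_P\ge\depth R_P-\pd_{R_P}S_P=\depth S_P\ge2.$$
Thus a) follows from (4).

Let $T$ be the cone of $N\to N'$. Its cohomology is supported on $Z$, so
$$\RHom_R(T,Y)\simeq\RHom_R(T,R\Gamma_ZY).$$
The cohomology of $T$ lies in degrees $\le0$, and that of $R\Gamma_ZY$ lies in degrees $\ge2$. Hence there is no non-zero morphism from $T$ to $Y$ or to $Y[1]$. This proves b).
\enddemo

The next theorem contains the main step.

\proclaim{1.3 Theorem} Let $R$ be as in 1.1 and let $S=R/I$ have finite projective dimension, with $\depth S_P\ge2$ for all $P\in Z$. If $B$ is an $\omega$-Cohen-Macaulay module, then every $R$-linear map $B\to S$ lifts to a map $B\to R$.
\endproclaim

\demo{Proof} Choose $a:\omega\otimes_RB\to B'$ which is bijective on $U$, with $H^i_m(B')=0$ for $i<d$. Let $G$ be the minimal free resolution of $S$ and put $Y=C\otimes_RG$. By (2), Lemma 1.2 applies to $Y$.

Let $\psi:B\to S$ be given. Together with $\omega\to C$ it defines a morphism
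$$\theta:\omega\otimes^L_RB\longrightarrow C\otimes^L_RS\simeq Y.$$
The composite
$$\alpha:\omega\otimes_R^LB\longrightarrow\omega\otimes_RB\longrightarrow B'$$
is an isomorphism on $U$. By Lemma 1.2 b), there is $\theta':B'\to Y$ with $\theta=\theta'\alpha$.

By (1), the only cohomology of $\RHom_R(B',C)$ is $\Hom_R(B',\omega)$, in degree zero. As $G$ is a finite complex of finitely generated free modules,
$$\RHom_R(B',Y)\simeq\RHom_R(B',C)\otimes_RG\simeq\Hom_R(B',\omega)\otimes_RG.$$
Taking $H^0$ we get
$$\Hom_{D(R)}(B',Y)\simeq\Hom_R(B',\omega)\otimes_RS.$$
Therefore $\theta'$ is the composite of some map $\lambda:B'\to\omega$ with the natural morphism $\omega\to C\to Y$.

Since $\Hom_R(\omega,\omega)=R$, the map $\lambda a:\omega\otimes_RB\to\omega$ corresponds to a map $\widetilde\psi:B\to R$ satisfying
$$\lambda a(w\otimes b)=\widetilde\psi(b)w.$$
We check that $\widetilde\psi$ lifts $\psi$. Localize the equality $\theta=\theta'\alpha$ at $P\in U$. There $Y_P\simeq\omega_P\otimes S_P$, and on $H^0$ the equality says
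$$w\otimes\psi(b)=\widetilde\psi(b)w\otimes1.$$
The module $\omega_P$ is free of rank one, so $\psi(b)$ and the class of $\widetilde\psi(b)$ agree in $S_P$. Their difference thus lies in $H^0_Z(S)$, which is zero by (4).
\enddemo

{\bf 1.4.} To pass from surjections to arbitrary homomorphisms we use Cohen factorizations ([A-F-He], Theorem 1.1 and section 3). Every local homomorphism $\varphi:R\to S$ of complete local rings factors as
$$R\longrightarrow R'\longrightarrow S,$$
where $(R',m')$ is complete local and flat over $R$, the ring $R'/mR'$ is regular, and $R'\to S$ is surjective. If $\varphi$ has finite flat dimension, then $\pd_{R'}S<\infty$. We put $c=\dim R'/mR'$ and $d'=d+c=\dim R'$.

\proclaim{Lemma} Let $R$ be as in 1.1 and let $\varphi$ have finite flat dimension.
\roster
\item"a)" $R'$ satisfies $(S_2)$ and has canonical module $\omega'=\omega\otimes_RR'$. Its non-Gorenstein locus $Z'$ is the inverse image of $Z$.
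\item"b)" If $S$ satisfies $(G_1)$ and $(S_2)$, then $\depth S_P\ge2$ for all $P\in Z'$.
\item"c)" The functor $\Phi(N)=H^c_{m'}(N\otimes_RR')$ is exact and faithful on $m$-torsion modules. If $M$ is an $R$-module with $H^i_m(M)=0$ for $i<d$, then $H^i_{m'}(M\otimes_RR')=0$ for $i<d'$, and $H^{d'}_{m'}(M\otimes_RR')\simeq\Phi(H^d_m(M))$ naturally in $M$.
\item"d)" For every $R$-linear map $\psi:B\to R'$ and every $b\in B$, we have $\psi(b)\in\ocal_B(b)R'$.
\endroster
\endproclaim

\demo{Proof} a) The map $R\to R'$ is flat with Gorenstein closed fiber, so $C\otimes_RR'$ is a dualizing complex of $R'$ ([A-F]). Flat base change gives $\Hom_{R'}(\omega',\omega')=R'$. The condition $C_P\simeq R_P$ both ascends and descends along flat local homomorphisms, which gives the assertion on $Z'$.

b) Let $P$ be a prime of $R'$ with $\depth S_P\le1$. The hypotheses imply that $S_P$ is Gorenstein. Put $A=R'_P$ and let $\kappa$ be its residue field. We have
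$$\RHom_A(\kappa,A)\otimes^L_AS_P\simeq\RHom_A(\kappa,S_P)\simeq\RHom_{S_P}(\kappa\otimes^L_AS_P,S_P).$$
The last complex is bounded. The cohomology of the first is
$$\Ext_A(\kappa,A)\otimes_\kappa\Tor^A(\kappa,S_P).$$
Hence $\Ext^i_A(\kappa,A)=0$ for large $i$, and $P\notin Z'$.

c) The ring $R'/mR'$ has non-zero local cohomology in degree $c$ and in no other degree. By flatness and induction on length, $H^i_{m'}(N\otimes_RR')=0$ for $i\ne c$ whenever $N$ has finite length. Passing to direct limits, the same holds for every $m$-torsion module. So $\Phi$ is exact, and it is faithful because $\Phi(k)\ne0$. The remaining assertions follow from
$$R\Gamma_{m'}(M\otimes_RR')\simeq R\Gamma_{m'}(R\Gamma_m(M)\otimes_RR').$$

d) Choose elements $e_j\in R'$ whose images form a $k$-basis of $R'/mR'$. For each $t$, the flat $R/m^t$-module $R'/m^tR'$ is free on the $e_j$. The coordinate functions are compatible as $t$ varies. Since $R$ is complete, they define $R$-linear maps $\lambda_j:R'\to R$.

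Each $\lambda_j\psi(b)$ lies in $\ocal_B(b)$. Hence $\psi(b)\in\ocal_B(b)R'+m^tR'$ for every $t$, and Krull's intersection theorem in $R'$ finishes the proof.
\enddemo

\proclaim{1.5 Theorem} Let $\varphi:R\to S$ be a local homomorphism of complete local rings, of finite flat dimension. Assume that $R$ satisfies $(S_2)$ and that $S$ satisfies $(G_1)$ and $(S_2)$. If $B$ is an $\omega$-Cohen-Macaulay $R$-module and $b\in B$, then
$$\ocal_{B\otimes_RS}(b\otimes1)=\{\psi(b)\mid\psi\in\Hom_R(B,S)\}=\ocal_B(b)S.$$
\endproclaim

\demo{Proof} The first equality is adjunction, and the middle term obviously contains $\ocal_B(b)S$.

For the other inclusion, factor $\varphi$ as in 1.4. By parts a) and c) of the lemma, $B\otimes_RR'$ is an $\omega'$-Cohen-Macaulay module. By part b), Theorem 1.3 applies to $R'\to S$.

Let $\psi:B\to S$ be $R$-linear. Its $R'$-linear extension $B\otimes_RR'\to S$ lifts to $R'$. Restricting the lift to $B$, we get an $R$-linear lift $\psi':B\to R'$ of $\psi$. By part d) of the lemma, $\psi'(b)\in\ocal_B(b)R'$, and so $\psi(b)\in\ocal_B(b)S$.
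\enddemo

\head Section 2\endhead

{\bf 2.1.} For a domain $A$, let $A^+$ denote its integral closure in an algebraic closure of its fraction field. Any homomorphism of domains $\varphi:R\to S$ extends to a homomorphism $\varphi^+:R^+\to S^+$. We need the following theorem.

\proclaim{Theorem {\rm ([H-H1]; [B], Theorem 5.1)}} If $(A,m)$ is a complete local domain of residue characteristic $p>0$, then $H^i_m(A^+)=0$ for $i<\dim A$.
\endproclaim

Let $A$ be a complete normal local domain of residue characteristic $p$, and let $\Delta$ be an effective $\Bbb Q$-divisor. For a normal module-finite extension $A\subset T\subset A^+$, let $\Delta_T$ be the pullback of $\Delta$. Write $T(\Delta_T)$ for the module consisting of $0$ and the elements $y$ of the fraction field of $T$ with $\dv y+\Delta_T\ge0$. Put
$$A^+(\Delta)=\bigcup_TT(\Delta_T),\qquad\tau_+(A,\Delta)=\ocal_{A^+(\Delta)}(1).$$

Membership in $A^+(\Delta)$ can be tested after localizing at the primes of $A$ of height one. If $r\Delta=\dv h$ on $\spec A_P$, then
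$$A^+(\Delta)_P=h^{-1/r}A^+_P.\tag5$$

For any $A$-module $B$ and $b\in B$, the evaluation $\Hom_A(B,A)\to A$ at $b$ is Matlis dual to the map $E\to E\otimes_AB$, $u\mapsto u\otimes b$. Consequently
$$\ocal_B(b)=\ann_A\Ker(E\to E\otimes_AB).$$
Kernels commute with direct limits, so
$$\tau_+(A,\Delta)=\bigcap_T\ocal_{T(\Delta_T)}(1).\tag6$$

In particular, $A$ is a splinter if and only if $\tau_+(A,0)=A$. If $A$ is $F$-finite of characteristic $p$ and $K_A+\Delta$ is $\Bbb Q$-Cartier, then the right side of (6) is the usual test ideal $\tau(A,\Delta)$ ([B-S-T]; see also [M-S], section 6).

{\bf 2.2.} Let $\varphi:R\to S$ be a local homomorphism of finite flat dimension between complete normal local domains. Let $\Delta$ be effective, with $\Ker\varphi$ not in its support, and suppose that
$$r(K_R+\Delta)=\dv h$$
for a positive integer $r$ and an element $h$ of the fraction field of $R$. Although $\Delta$ need not be $\Bbb Q$-Cartier, it can be pulled back to $S$.

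Indeed, let $Q$ be a prime of $S$ of height one and put $P=\varphi^{-1}(Q)$. By Lemma 1.4 a) and b), the ring $R_P$ is Gorenstein. Hence $r\Delta=\dv h_P$ on $\spec R_P$ for some $h_P\in R_P$. The assumption on $\Ker\varphi$ gives $\varphi(h_P)\ne0$. We define $\varphi^*\Delta$ to be the effective $\Bbb Q$-divisor whose coefficient at $Q$ is $v_Q(\varphi(h_P))/r$. Only finitely many coefficients are non-zero, because the inverse image of the support of $\Delta$ is a proper closed subset of $\spec S$.

\proclaim{Theorem} In this situation, assume that the residue characteristic is $p>0$. Then
$$\tau_+(S,\varphi^*\Delta)\subset\tau_+(R,\Delta)S.$$
\endproclaim

\demo{Proof} We first show that $B=R^+(\Delta)$ is $\omega$-Cohen-Macaulay. Identify $\omega$ with $R(K_R)$ and choose an $r$-th root $z$ of $h$. For non-zero $w\in\omega$ and $y\in B$, on a sufficiently large normal module-finite extension of $R$ we have
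$$\dv(wyz)\ge-K_R-\Delta+(K_R+\Delta)=0,$$
all divisors being pulled back. We thus obtain a map
$$a:\omega\otimes_RB\longrightarrow R^+,\qquad w\otimes y\longmapsto wyz.$$

If $R_P$ is Gorenstein, then $K_R=\dv f$ on $\spec R_P$ for some $f$. There $\omega_P=f^{-1}R_P$ and $r\Delta=\dv(h/f^r)$. By (5), $B_P=(f/z)R^+_P$, so $a_P$ is bijective. The theorem in 2.1 now shows that $B$ is $\omega$-Cohen-Macaulay.

Next we construct a map $B\to S^+(\varphi^*\Delta)$. Put $P_0=\Ker\varphi$. As $P_0$ is not in the support of $\Delta$, we have $B\subset R^+_{P_0}$. The map $\varphi^+$ extends to a homomorphism from $R^+_{P_0}$ to the fraction field of $S^+$. For $Q$ and $P$ as above, it carries $B_P=h_P^{-1/r}R^+_P$ into
$$\varphi(h_P)^{-1/r}S^+_Q=S^+(\varphi^*\Delta)_Q.$$
This holds for every $Q$ of height one. Hence $\varphi^+$ induces an $R$-linear map $B\to S^+(\varphi^*\Delta)$ taking $1$ to $1$.

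Now let $\sigma:S^+(\varphi^*\Delta)\to S$ be any $S$-linear map. Applying Theorem 1.5 to $\sigma\varphi^+:B\to S$, we find that $\sigma(1)\in\ocal_B(1)S$. This is the required inclusion.
\enddemo

\proclaim{2.3 Corollary} Let $R\to S$ be a local homomorphism of finite flat dimension between excellent local rings of residue characteristic $p>0$, with $R$ normal and $\Bbb Q$-Gorenstein.
\roster
\item"a)" If $S$ is a splinter, then $R$ is a splinter.
\item"b)" If $R$ is $F$-finite of characteristic $p$ and $S$ is weakly $F$-regular, then $R$ is strongly $F$-regular.
\endroster
\endproclaim

\demo{Proof} a) An excellent local ring is a splinter if and only if its completion is one ([D-T]). The completion of $R$ is normal and $\Bbb Q$-Gorenstein, and the completed homomorphism has finite flat dimension. We may therefore assume that both rings are complete.

The splinter $S$ is normal and $\tau_+(S,0)=S$. By Theorem 2.2, $\tau_+(R,0)S=S$. Since the homomorphism is local, $\tau_+(R,0)=R$.

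b) Weakly $F$-regular rings are splinters ([H-H2]), so $R$ is a splinter by a). An excellent $\Bbb Q$-Gorenstein splinter of characteristic $p$ is $F$-regular ([Si2]). For $F$-finite $\Bbb Q$-Gorenstein rings, weak and strong $F$-regularity coincide ([A-M]).
\enddemo

In a) the two rings may have different characteristics. For instance, $R$ may have mixed characteristic while $S$ is an $F$-regular ring of characteristic $p$.

\proclaim{2.4 Corollary} In Theorem 2.2, suppose that $R$ and $S$ are $F$-finite of characteristic $p$ and that $K_S+\varphi^*\Delta$ is $\Bbb Q$-Cartier. Then $\tau(S,\varphi^*\Delta)\subset\tau(R,\Delta)S$.
\endproclaim

\demo{Proof} Under these hypotheses $\tau_+=\tau$ on both rings, as recalled after (6).
\enddemo

{\bf 2.5.} Call a complete local domain $(A,m)$ of residue characteristic $p$ {\it $+$-rational\/} if it is Cohen-Macaulay and
$$H^{\dim A}_m(A)\longrightarrow H^{\dim A}_m(A^+)$$
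is injective. In characteristic $p$ this is $F$-rationality ([Sm]), the property considered in [L]. For hypersurface sections, the corresponding statement for big Cohen-Macaulay algebras is in [M-S], section 3.

\proclaim{Theorem} Let $R\to S$ be a local homomorphism of finite flat dimension between complete local domains of residue characteristic $p>0$. If $S$ is $+$-rational, then so is $R$.
\endproclaim

\demo{Proof} Factor the homomorphism as in 1.4. Let $G$ be the minimal free resolution of $S$ over $R'$, let $g$ be its length, and put $s=\dim S$. The intersection theorem ([R]) gives
$$d'\le g+s=\depth R'.$$
Hence $R'$ and $R$ are Cohen-Macaulay, and $d'=g+s$.

Put $B=R^+\otimes_RR'$. By 2.1 and Lemma 1.4 c), both $X=R'$ and $X=B$ have local cohomology only in degree $d'$. For either of them,
$$H^s_{m'}(G\otimes X)=\Ker\bigl(G_g\otimes H^{d'}_{m'}(X)\to G_{g-1}\otimes H^{d'}_{m'}(X)\bigr).\tag7$$

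The map $S\to S^+$ factors in $D(R')$ as $S\simeq G\to G\otimes B\to S^+$. Since $S$ is $+$-rational, the map $H^s_{m'}(G)\to H^s_{m'}(G\otimes B)$ is injective.

Let $V$ be the socle of $H^{d'}_{m'}(R')$. By minimality of $G$, the kernel (7) for $X=R'$ contains $G_g\otimes V$. Thus $H^{d'}_{m'}(R')\to H^{d'}_{m'}(B)$ is injective on $V$, and hence injective. This map is obtained by applying the exact faithful functor $\Phi$ to $H^d_m(R)\to H^d_m(R^+)$, which is therefore injective too.
\enddemo

{\bf 2.6.} We turn to $F$-purity. The module $F^e_*R$ need not be $\omega$-Cohen-Macaulay, so a different lifting statement is required. It extends Fedder's lifting of $p^{-e}$-linear maps from a quotient of a regular ring ([Fe]).

Let $R$ be as in 1.1 and $F$-finite of characteristic $p$. Put $q=p^e$ and
$$L=\Hom_R(F^{e*}\omega,\omega).$$
Local duality gives $\Hom_R(F^e_*R,\omega)\simeq F^e_*\omega$. Hence
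$$\Hom_R(F^e_*R,R)\simeq\Hom_R(F^e_*R\otimes_R\omega,\omega)\simeq F^e_*L.\tag8$$

\proclaim{Proposition} Let $S=R/I$ have finite projective dimension. Assume that $\depth S_P\ge2$ and $\depth L_P\ge\depth R_P$ for all $P\in Z$. Then every $R$-linear map $F^e_*R\to S$ lifts to a map $F^e_*R\to R$.
\endproclaim

\demo{Proof} Let $G$ be the minimal free resolution of $S$. From (8) we obtain a morphism
$$u:F^e_*L\otimes_RG\longrightarrow\RHom_R(F^e_*R,R)\otimes_RG\simeq\RHom_R(F^e_*R,S).$$
For $P\in U$, the module $F^e_*R_P$ is maximal Cohen-Macaulay over the Gorenstein ring $R_P$, so $u_P$ is an isomorphism. The cone $T$ of $u$ is therefore supported on $Z$.

By Lemma 1.2 a), the source of $u$ has $H^i_Z=0$ for $i\le1$. The same is true of the target, because
$$R\Gamma_Z\RHom_R(F^e_*R,S)\simeq\RHom_R(F^e_*R,R\Gamma_ZS)$$
and $R\Gamma_ZS$ has cohomology only in degrees $\ge2$. It follows that $H^0(T)=H^0_Z(T)=0$. Thus
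$$H^0(u):\Hom_R(F^e_*R,R)\otimes_RS\longrightarrow\Hom_R(F^e_*R,S)$$
is surjective.
\enddemo

\proclaim{2.7 Theorem} Let $R\to S$ be a local homomorphism of finite flat dimension between $F$-finite local rings of characteristic $p$. Suppose that $R$ is $\Bbb Q$-Gorenstein of index $n$ and that $S$ is $F$-pure and satisfies $(G_1)$ and $(S_2)$. Then $R$ is $F$-pure in each of the following cases:
\roster
\item"a)" $p$ does not divide $n$;
\item"b)" $R$ is Cohen-Macaulay and $n$ is a power of $p$.
\endroster
\endproclaim

\demo{Proof} Since $F$-finite rings are excellent, the hypotheses pass to the completions, and $F$-purity descends from the completion. So we may assume that $R$ and $S$ are complete. Factor the homomorphism as in 1.4. The ring $R'$ is $F$-finite, being complete with the same residue field as $S$.

The $R$-module $L$ of 2.6 satisfies $(S_2)$ and agrees with $\omega^{(1-q)}$ on $U$. As $Z$ has codimension at least two, $L\simeq\omega^{(1-q)}$. In case a) choose $q>1$ with $q\equiv1\pmod n$, so that $L\simeq R$. In case b) choose $q>1$ divisible by $n$, so that $L\simeq\omega$.

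The module attached to $R'$ in the same way is $L\otimes_RR'$. It is $R'$ in the first case, and the canonical module of the Cohen-Macaulay ring $R'$ in the second. In both cases its depth at every prime equals that of $R'$. In view of Lemma 1.4 b), Proposition 2.6 applies to $R'\to S$.

Let $\sigma:F^e_*S\to S$ satisfy $\sigma(1)=1$. The composite $F^e_*R'\to F^e_*S\to S$ lifts to a map $F^e_*R'\to R'$, and this lift takes $1$ to a unit. Hence $R'$ is $F$-pure. Since $R\to R'$ is faithfully flat, $R$ is $F$-pure.
\enddemo

\noindent{\bf Remark.} The index enters this proof only through the depth of $\omega^{(1-q)}$. The conclusion holds for any index, provided that for some $q=p^e>1$ one has $\depth\omega^{(1-q)}_P\ge\depth R_P$ at every prime $P$. We have not been able to remove this condition.

\Refs\nofrills{References}

\noindent[A-K-M] I. Aberbach, M. Katzman and B. MacCrimmon, {\it Weak F-regularity deforms in $\Bbb Q$-Gorenstein rings}, J. Algebra 204 (1998), 281--285.

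\noindent[A-M] I. Aberbach and B. MacCrimmon, {\it Some results on test elements}, Proc. Edinburgh Math. Soc. 42 (1999), 541--549.

\noindent[Ao] Y. Aoyama, {\it On the depth and the projective dimension of the canonical module}, Japan. J. Math. 6 (1980), 61--66.

\noindent[A-B] M. Auslander and R.-O. Buchweitz, {\it The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\noindent[A-F] L. Avramov and H.-B. Foxby, {\it Locally Gorenstein homomorphisms}, Amer. J. Math. 114 (1992), 1007--1047.

\noindent[A-F-Ha] L. Avramov, H.-B. Foxby and S. Halperin, {\it Descent and ascent of local properties along homomorphisms of finite flat dimension}, J. Pure Appl. Algebra 38 (1985), 167--185.

\noindent[A-F-He] L. Avramov, H.-B. Foxby and B. Herzog, {\it Structure of local homomorphisms}, J. Algebra 164 (1994), 124--145.

\noindent[B] B. Bhatt, {\it Cohen-Macaulayness of absolute integral closures}, arXiv:2008.08070.

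\noindent[B-S-T] M. Blickle, K. Schwede and K. Tucker, {\it F-singularities via alterations}, Amer. J. Math. 137 (2015), 61--109.

\noindent[Br-H] W. Bruns and J. Herzog, {\it Cohen-Macaulay Rings}, Cambridge University Press, 1998.

\noindent[D-T] R. Datta and K. Tucker, {\it On some permanence properties of (derived) splinters}, Michigan Math. J. 73 (2023).

\noindent[Fe] R. Fedder, {\it F-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\noindent[F-I] H.-B. Foxby and S. Iyengar, {\it Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003), 119--137.

\noindent[H-W] N. Hara and K.-i. Watanabe, {\it F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002), 363--392.

\noindent[H-Y] N. Hara and K. Yoshida, {\it A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.

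\noindent[H-H1] M. Hochster and C. Huneke, {\it Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. 135 (1992), 53--89.

\noindent[H-H2] M. Hochster and C. Huneke, {\it Tight closure of parameter ideals and splitting in module-finite extensions}, J. Algebraic Geom. 3 (1994), 599--670.

\noindent[L] Q. Li, {\it On generalized deformation problems}, arXiv:2305.00045.

\noindent[M-S] L. Ma and K. Schwede, {\it Singularities in mixed characteristic via perfectoid big Cohen-Macaulay algebras}, Duke Math. J. 170 (2021), 2815--2890.

\noindent[P-R] F. P\'erez and R. R.G., {\it Characteristic-free test ideals}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 754--787.

\noindent[P-S] T. Polstra and A. Simpson, {\it F-purity deforms in $\Bbb Q$-Gorenstein rings}, Int. Math. Res. Not. (2023).

\noindent[R] P. Roberts, {\it Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris 304 (1987), 177--180.

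\noindent[Sc] K. Schwede, {\it F-adjunction}, Algebra Number Theory 3 (2009), 907--950.

\noindent[Si1] A. K. Singh, {\it F-regularity does not deform}, Amer. J. Math. 121 (1999), 919--929.

\noindent[Si2] A. K. Singh, {\it $\Bbb Q$-Gorenstein splinter rings of characteristic $p$ are F-regular}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 201--205.

\noindent[Sm] K. E. Smith, {\it Tight closure of parameter ideals}, Invent. Math. 115 (1994), 41--60.

\noindent[T] S. Takagi, {\it An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. 13 (2004), 393--415.

\endRefs
\enddocument
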